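# Wild Automorphisms of Integral Canonical Models of Shimura Varieties

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We prove that integral canonical models of Shimura varieties of abelian type at odd primes are strongly smooth. For Siegel modular varieties we also decide when fixed points lift. For $p\ge5$, all automorphisms of order $N$ of separably polarized abelian varieties in characteristic $p$ lift to characteristic zero if and only if $N$ is prime to $p$, divides $p(p-1)$, or divides $p(p+1)$.

**MSC 2020:** 11G10, 11G18, 14G35, 14K10, 14L05.

**Contents.** §1. Introduction. §2. Preliminaries. §3. The basic result and strong smoothness. §4. Automorphisms which lift. §5. Automorphisms which do not lift. References.

## §1. Introduction

**1.0.** Fix a Shimura pair $(G,X)$ of abelian type, a prime $p>2$, a hyperspecial subgroup $H\subset G(\mathbb Q_p)$ and a prime $v\mid p$ of the reflex field. Let $\mathcal M$ be the integral canonical model of $\mathrm{Sh}(G,X)/H$ over $O_{(v)}$ ([Va], [Ki2]). It carries an action of $G(\mathbb A_f^p)$.

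Vasiu calls a compact subgroup of $G(\mathbb A_f)$ *smooth* if $\mathrm{Sh}(G,X)$ is pro-étale over its quotient by that subgroup. He calls $\mathcal M$ *strongly smooth* if $\mathcal M\to\mathcal M/H_0$ is pro-étale for each compact open $H_0\subset G(\mathbb A_f^p)$ with $H_0\times H$ smooth [Va, 2.11 and 3.4.8]. Thus the question is whether a finite group of Hecke automorphisms which acts freely in characteristic zero still acts freely modulo $p$.

This question is raised in [Va, 3.4.5]. It is answered in [Va, 6.4.2.1] under hypotheses which exclude elements of order $p$, and the same hypotheses restrict Theorem 3 of that paper. Such elements are a real difficulty. For example, the cyclic permutation acts on the formal polydisc $x_1+\dots+x_p=p$, fixes its closed point, and fixes no point of its generic fibre.

**1.1.** The basic result (3.3) says that the fixed locus of a Hecke correspondence cannot be non-empty and lie entirely in the special fibre. Let $\mathbb F=\overline{\mathbb F}_p$.

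**Theorem 0.** *Let $H_1\subset G(\mathbb A_f^p)$ be a small enough compact open subgroup and let $c\in G(\mathbb A_f^p)$. If $yc\in yH_1$ for some $y\in\mathcal M(\mathbb F)$, then $y'c\in y'H_1$ for some geometric point $y'$ of $\mathcal M$ of characteristic zero.*

**1.2.** From this we deduce (3.4 and 3.5):

**Theorem 1.** *The model $\mathcal M$ is strongly smooth.*

**Corollary.** *For Shimura pairs of abelian type, Theorem 3 of [Va] holds under the sole assumption that the level $H_{\mathcal S}\times H^{\mathcal S}$ is smooth.*

**1.3.** The point $y'$ of Theorem 0 need not specialize to $y$. For Siegel modular varieties we determine when a point lifts together with an automorphism. By a *triple of order $N$* we mean $(A,\lambda,\gamma)$, where $A$ is an abelian variety, $\lambda$ is a polarization of degree prime to $p$, and $\gamma$ is an automorphism of $(A,\lambda)$ of order $N$.

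**Theorem 2.** *Let $k$ be an algebraically closed field of characteristic $p>2$.*

*a) If $p\nmid N$, or $N\mid p(p-1)$, or $N\mid p(p+1)$, then every triple of order $N$ over $k$ lifts to $W(k)[\varpi]$, where $\varpi^{2p-2}=-p$.*

*b) For every other $N$, except possibly $N\in\{9,18\}$ when $p=3$, there are infinitely many triples of order $N$ over $\mathbb F$ which lift to no local domain of characteristic zero.*

**1.3.1.** The case $p\nmid N$ is classical. For curves, every automorphism of finite order lifts. This was Oort's conjecture, proved in [OSS] when $p^2\nmid N$ and in [OW] and [Po] in general. Theorem 2 settles the corresponding question for separably polarized abelian varieties when $p\ge5$, and the answer is different.

**1.3.2.** If $(A,\lambda)$ has an automorphism other than $\pm1$, then it has one whose order is $p$ or is prime to $p$. By a), the locus of principally polarized abelian varieties with extra automorphisms therefore has no irreducible component in a fibre of odd characteristic.

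**1.4.** Theorem 0 is reduced by uniformization to a fixed point theorem for Rapoport–Zink spaces. Lifting a torus up to isogeny is an idea of Langlands and Rapoport [LR], developed in [Ki3] and [KMS]. Steps 1 and 2 of 3.1 follow those papers. What we add is that a given integral automorphism can be kept integral on the lift.

For Theorem 2 a) we first lift the part of the $p$-divisible group on which $\mathbb Z_p[\zeta_p]$ acts. Lifting the rest is then a smooth problem. Lemmas 4.2 and 4.3 are topological flatness statements for naive local models, in the spirit of [Gö] and [Sm], and we prove them by explicit matrices. The examples for b) come from families of isogenous CM abelian varieties, a source of non-liftability familiar from [Oo] and [CCO].

**1.5.** These results complement the existence theorem of [Va] and are narrower in scope. We do not treat $p=2$ or pairs which are not of abelian type.

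## §2. Preliminaries

**2.1. Notations.** Throughout, $p>2$ and $k$ is algebraically closed of characteristic $p$. We put $W=W(k)$ and $K_0=W[1/p]$, with Frobenius $\sigma$. In 2.2, 2.3, §3 and §5 we take $k=\mathbb F$. Dieudonné modules are covariant.

**2.2. Local data.** A *local datum* $(\mathcal G,b,\mu)$ consists of a reductive group scheme $\mathcal G$ over $\mathbb Z_p$ with generic fibre $G$, a minuscule cocharacter $\mu$, and an element $b\in G(K_0)$ whose class lies in Kottwitz's set $B(G,\mu)$ [Ko]. Put $H=\mathcal G(\mathbb Z_p)$. Let $J_b$ be the $\sigma$-centralizer of $b$. The Newton cocharacter $\nu_b$ is central in $J_b$ and defined over $\mathbb Q_p$. The group $J_b(\mathbb Q_p)$ acts on
$$X_\mu(b)=\{g\in G(K_0)/\mathcal G(W)\mid g^{-1}b\sigma(g)\in\mathcal G(W)\mu(p)\mathcal G(W)\},$$
and this set is non-empty [Ga].

A filtration $\mathcal F$ of type $\mu$, defined over a finite extension of $K_0$, is *admissible* if $(V\otimes K_0,b\sigma,\mathcal F)$ is weakly admissible for every representation $V$ of $G$. By [CF] it then gives crystalline representations, hence a fibre functor $\omega_{\mathcal F}$ over $\mathbb Q_p$. We use two facts ([RZ, Ch. 1], [Wi], [FR]):

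(i) $\omega_{\mathcal F}$ is isomorphic to the forgetful functor $\omega$.

(ii) Every crystalline homomorphism $\mathrm{Gal}(\overline K_0/K_0)\to G(\mathbb Q_p)$ comes from a pair $(b',\mathcal F')$ with $b'\in B(G,\mu')$, where $\mu'$ is the type of $\mathcal F'$. The Zariski closure of its image is connected.

A *rigid point* of the datum is a pair $(\mathcal F,\eta H)$, with $\mathcal F$ admissible and $\eta\colon\omega\xrightarrow{\sim}\omega_{\mathcal F}$. The group $J_b(\mathbb Q_p)$ acts on rigid points.

We write $\kappa\colon G(K_0)\to\pi_1(G)$ for the Kottwitz homomorphism. The parahoric subgroups are the stabilizers in $\ker\kappa$ of points of the building [HR].

**2.3. Uniformization.** The following is due to Shen [Sh, §§4–6], building on [Ki3]. The PEL and Hodge type cases are in [RZ] and [Kim]. To each $y\in\mathcal M(\mathbb F)$ one can attach:

a) A local datum for $G_{\mathbb Q_p}$ and $H$, and a formally smooth formal scheme $\mathcal R$ over $W$ with an action of $J_b(\mathbb Q_p)$. Equivariantly, $\mathcal R(\mathbb F)=X_\mu(b)$, and the $\overline K_0$-points of the generic fibre of $\mathcal R$ are the rigid points of the datum.

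b) A reductive $\mathbb Q$-group $I$, with $I(\mathbb R)$ compact modulo its center, together with embeddings of $I$ in $J_b$ over $\mathbb Q_p$ and in $G$ over $\mathbb A_f^p$.

c) For all small enough $H_1$, morphisms
$$\Theta_{H_1}\colon I(\mathbb Q)\backslash\big(\mathcal R\times G(\mathbb A_f^p)\big)/H_1\longrightarrow\mathcal M_W/H_1,$$
compatible with change of level and with the action of $G(\mathbb A_f^p)$. They are injective on $\mathbb F$-points, and their images contain the images of $y$.

**2.4. Breuil–Kisin modules.** Let $\mathfrak S=W[[u]]$, with Frobenius $\varphi$ extending $\sigma$ and $\varphi(u)=u^p$. Let $E\in W[u]$ be an Eisenstein polynomial with $E(0)=p$, and put $V=\mathfrak S/(E)$.

The category of $p$-divisible groups over $V$ is equivalent to the category of finite free $\mathfrak S$-modules $\mathfrak M$ with a linear map $\varphi^*\mathfrak M\to\mathfrak M$ whose cokernel is killed by $E$ ([Ki1], [La]). Reduction modulo $u$ gives the Dieudonné module of the special fibre, up to a twist by $\sigma$ which we suppress. Compatibly with this, Cartier duality corresponds to perfect pairings satisfying $\langle\varphi x,\varphi y\rangle=E\,\varphi\langle x,y\rangle$.

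We also use *rigidity*: over $V$ or an artinian quotient of $V$, a homomorphism of $p$-divisible groups is determined by its reduction to $k$.

## §3. The basic result and strong smoothness

**3.1. Proposition.** *Let $(\mathcal G,b,\mu)$ be a local datum. Let $t\in J_b(\mathbb Q_p)$ be semisimple, with $t^{p^n}\to1$ and $\kappa(t)=0$. Then $t$ fixes a rigid point.*

*Proof.* Choose a maximal torus $T\subset J_b$ containing $t$. Over $K_0$ it is a maximal torus of $G$. Let $S$ be its maximal split subtorus. Then $\nu_b\in X_*(S)_{\mathbb Q}$.

**Step 1.** *Some $\mu_T\in X_*(T)$ is conjugate to $\mu$ and has Galois average $\nu_b$.*

Choose $\xi\in X_*(S)$ having the same centralizer $M$ in $G_{K_0}$ as $S$. We have $b\sigma(\xi)b^{-1}=\xi$. After $\sigma$-conjugating $b$, we may assume that $\xi$ is dominant for a Borel pair of $\mathcal G$. Then $\sigma(\xi)$ is dominant and conjugate to $\xi$, so it equals $\xi$. Hence $M$ is the Levi factor of a standard parabolic subgroup $MU$, and $b\in M(K_0)$. It follows that $S$ is a split central $\mathbb Q_p$-torus of $M$, and that $\mathbb Q_p$-characters of $M$ restrict to $\mathbb Q_p$-characters of $T$.

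By the Iwasawa decomposition, a point of $X_\mu(b)$ has a representative in $U(K_0)m$ for some $m\in M(K_0)$. Write $m^{-1}b\sigma(m)\in M(W)\mu_1(p)M(W)$. Then $U(K_0)\mu_1(p)$ meets $\mathcal G(W)\mu(p)\mathcal G(W)$. As $\mu$ is minuscule, $\mu_1$ is conjugate to $\mu$.

Let $\mu_T\in X_*(T)$ be $M$-conjugate to $\mu_1$, and let $\bar\mu_T\in X_*(S)_{\mathbb Q}$ be its Galois average. For each $\mathbb Q_p$-character $\chi$ of $M$,
$$\langle\chi,\bar\mu_T\rangle=\langle\chi,\mu_1\rangle=v_p(\chi(b))=\langle\chi,\nu_b\rangle .$$
These characters separate $X_*(S)_{\mathbb Q}$, so $\bar\mu_T=\nu_b$.

**Step 2.** *The filtration $\mathcal F$ defined by $\mu_T$ is admissible.*

The torus $T$ acts on each of the filtered isocrystals in question, so it preserves their Harder–Narasimhan filtrations. On a $T$-stable subisocrystal, the determinant is a $\mathbb Q_p$-character $\chi$ of $T$. The Hodge and Newton numbers of that subisocrystal are $\langle\chi,\mu_T\rangle$ and $\langle\chi,\nu_b\rangle$. They agree by Step 1, which proves the claim.

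**Step 3.** Choose $\eta\colon\omega\xrightarrow{\sim}\omega_{\mathcal F}$. The action of $T$ on $\omega_{\mathcal F}$ gives an embedding $j\colon T\to G$ over $\mathbb Q_p$. By the crystalline comparison isomorphism, $j$ is geometrically conjugate to the given embedding. The two embeddings therefore induce the same map $X_*(T)\to\pi_1(G)$. Functoriality of the Kottwitz homomorphism gives $\kappa(j(t))=\kappa(t)=0$.

The element $j(t)$ topologically generates a pro-$p$ group, so it fixes a point of the building of $G(\mathbb Q_p)$. Hence it lies in a parahoric subgroup. Its image in the finite reductive quotient has $p$-power order, so it lies in a rational Borel subgroup. Thus $j(t)$ lies in an Iwahori subgroup.

All Iwahori subgroups are conjugate under $G(\mathbb Q_p)$, and $H$ contains one. So $j(t)\in gHg^{-1}$ for some $g\in G(\mathbb Q_p)$, and $t$ fixes $(\mathcal F,\eta gH)$. ∎

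**3.2. Proposition.** *Let $\mathcal R$ be as in 2.3 a). A semisimple element $\gamma\in J_b(\mathbb Q_p)$ which fixes a point $x\in\mathcal R(\mathbb F)$ also fixes a rigid point.*

*Proof.* The stabilizer of $x$ in $J_b(\mathbb Q_p)$ is compact. So $\gamma=st$, with $s$ and $t$ in the closure of $\gamma^{\mathbb Z}$, with $s$ of finite order prime to $p$, and with $t^{p^n}\to1$. Both are semisimple and fix $x$.

The fixed locus of $s$ in $\mathcal R$ is formally smooth, so it has a $W$-point through $x$. This gives a rigid point $(\mathcal F,\eta H)$, with $\mathcal F$ defined over $K_0$ and with $s_0:=\eta^{-1}s\eta\in H$. Let $\mathcal G'$ be the identity component of the centralizer of $s_0$ in $\mathcal G$. It is reductive, because the order of $s_0$ is prime to $p$. Its generic fibre $G'$ contains $s_0$ as a central element.

The Galois representation attached to $(\mathcal F,\eta)$ commutes with $s_0$. By 2.2 (ii) it factors through $G'$ and comes from a local datum $(\mathcal G',b',\mu')$, with $\mu'$ conjugate to $\mu$ in $G$. After $\sigma$-conjugation we may assume that $b=b'$ and $s=s_0$.

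The point $x$ defines a reductive model $\mathcal G_x$ of $G_{K_0}$, with $s,t\in\mathcal G_x(W)$. The reduction of $t$ is unipotent and commutes with that of $s$. It therefore lies in the identity component of the centralizer of $s$ [SS]. So $t$ lies in a hyperspecial subgroup of $G'(K_0)$, and its Kottwitz invariant for $G'$ is zero.

By 3.1, $t$ fixes a rigid point of $(\mathcal G',b',\mu')$. Push this point forward to $(\mathcal G,b,\mu)$. The result is fixed by $t$. It is also fixed by $s$, since $s_0$ is central in $G'$ and belongs to $H$. ∎

**3.3. Proof of Theorem 0.** Put $H_2=H_1\cap cH_1c^{-1}$, and write the image of $y$ in $\mathcal M/H_2$ as $\Theta_{H_2}(x,g)$. The hypothesis says that $\Theta_{H_1}(x,gc)=\Theta_{H_1}(x,g)$. By 2.3 c), there is $\gamma\in I(\mathbb Q)$ with
$$\gamma x=x,\qquad \gamma gH_1=gcH_1 .$$
By 2.3 b), $\gamma$ is semisimple. So by 3.2 it fixes a rigid point $x'$. Then
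$$\Theta_{H_1}(x',gc)=\Theta_{H_1}(\gamma x',\gamma g)=\Theta_{H_1}(x',g).$$
Take for $y'$ any geometric point of $\mathcal M$ above $\Theta_{H_2}(x',g)$. ∎

**3.4. Proof of Theorem 1.** Let $H_0\times H$ be smooth. Choose a small open normal subgroup $H_1\subset H_0$, and let $C$ be the image of $H_0$ in $\mathrm{Aut}(\mathcal M/H_1)$. It suffices to show that $C$ acts freely. By Theorem 0, it suffices to check this on the generic fibre.

Let $c\in H_0$ fix a complex point $[x,g]$ of $\mathcal M/H_1$. The quotient map by $C$ is étale in characteristic zero, so $c$ fixes the whole connected component of this point. As $G(\mathbb Q)$ is countable, a single $q\in G(\mathbb Q)$ fixes a component of $X$ pointwise and satisfies $qg\in gc(H_1\times H)$. Such a $q$ is central, because $G^{\mathrm{ad}}$ has no $\mathbb Q$-factor which is compact over $\mathbb R$. Hence $c\in Z(G)(\mathbb Q)(H_1\times H)$, and its image in $C$ is trivial. ∎

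**3.5. Proof of the Corollary.** Theorem 3 of [Va] applies to a small enough open normal subgroup $H'_{\mathcal S}\subset H_{\mathcal S}$ and gives a smooth quasi-projective model. By the uniqueness of that model, $H_{\mathcal S}/H'_{\mathcal S}$ acts on it. By 3.4, the group of automorphisms so obtained acts freely at every prime. The quotient is the required model. ∎

## §4. Automorphisms which lift

**4.1. Notations.** Put $e=p-1$. We have $\mathbb Z_p[\zeta_p]=\mathbb Z_p[z]$ with $z^e=-p$, and complex conjugation sends $z$ to $-z$. Put
$$O=W[z],\qquad L=O[1/p],\qquad R=O[[u]],\qquad E=u^{2e}+p .$$
Conjugation acts trivially on $W[[u]]$, and Frobenius acts trivially on $z$. Let $\omega_1,\dots,\omega_e$ be the $e$-th roots of unity in $\mathbb Z_p$, with $\omega_e=1$. For $0\le a\le e$ put
$$P_a=\prod_{j=1}^a(z-\omega_ju^2).$$
Then $P_a\equiv z^a \bmod u$ and $P_e=-E$.

A *chain* is a pair of $O$-lattices $\Lambda\subset\Lambda'\subset z^{-1}\Lambda$ in a finite-dimensional $L$-vector space. Its *type* is the length of $\Lambda'/\Lambda$. Chains of equal rank and type are isomorphic.

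An automorphism $g$ of the vector space is *permissible* if $g$ and $pg^{-1}$ map each of $\Lambda,\Lambda'$ into itself. A *lift* of $g$ is an $R[1/z]$-linear map $\tilde g\equiv g \bmod u$ such that $\tilde g$ and $E\tilde g^{-1}$ map each of $\Lambda\otimes R$ and $\Lambda'\otimes R$ into itself.

**4.2. Lemma.** *Every permissible $g$ has a lift.*

*Proof.* Choose a basis $(x_i)$ of $\Lambda$ such that $(z^{-\epsilon_i}x_i)$ is a basis of $\Lambda'$, with $\epsilon_i\in\{0,1\}$. We may multiply $g$ on either side by automorphisms of the chain. By the Iwahori–Bruhat decomposition, we may thus assume that $g$ is monomial, with powers of $z$ as entries. We may further assume that its permutation is a product of disjoint transpositions, each exchanging two indices with different $\epsilon_i$. This reduces the problem to blocks of rank one or two.

In rank one, $g=z^a$ with $0\le a\le e$. Take $\tilde g=P_a$.

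In rank two, let $\epsilon_1=0$ and $\epsilon_2=1$. Define $\Pi x_1=x_2$ and $\Pi x_2=zx_1$. Then $\Pi^2=z$, $\Pi\Lambda'=\Lambda$ and $\Pi\Lambda=z\Lambda'$. We have $g=\mathrm{diag}(z^a,z^{a'})\Pi$, and permissibility means $0\le a,a'\le e-1$. Take
$$\tilde g=\mathrm{diag}(P_a,P_{a'})\,(\Pi+u).$$
This is a lift, because $(\Pi+u)(\Pi-u)=z-u^2$ and both $(z-u^2)P_a$ and $(z-u^2)P_{a'}$ divide $E$. ∎

**4.3. Lemma.** *Let $h$ be a non-degenerate hermitian form, and assume that $\Lambda'$ is the dual lattice $\Lambda^\sharp$. Every permissible similitude $g$ of $h$ with multiplier $p$ has a lift which is a similitude with multiplier $E$.*

*Proof.* Choose a set $\Omega$ of representatives for the $\omega_j$ modulo $\pm1$. Choose $c\in W$ with $c^2=-(-1)^{e/2}$. Put
$$\tilde g_0=c\prod_{\omega\in\Omega}(z-\omega u^2),\qquad g_0=cz^{e/2}.$$
The norm of $\tilde g_0$ is $E$, and the norm of $g_0$ is $p$. So $g_0^{-1}g$ is unitary.

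The self-dual chains defined by $\Lambda$ and $g_0^{-1}g\Lambda$ lie in a common apartment [BT]. Thus they are both diagonal in one Witt basis. This basis gives a decomposition
$$(U\oplus U^*)\perp U_0,$$
with $U$ and $U^*$ totally isotropic. As $k$ is algebraically closed, $\dim U_0\le1$. Both chains induce on $U_0$ its unique self-dual lattice. They have the same type, and each induces on $U$ a chain of half that type.

Hence some $g_U\in GL(U)$ carries $(\Lambda\cap U,\Lambda^\sharp\cap U)$ to $(g\Lambda\cap U,g\Lambda^\sharp\cap U)$. It is permissible because $g$ is. Writing $\dagger$ for adjoints, put
$$g'=g_U\oplus(pg_U^{-1})^\dagger\oplus g_0 .$$
This is a similitude with multiplier $p$. Since $\Lambda\cap U^*$ is dual to $\Lambda^\sharp\cap U$, we have $g'\Lambda=g\Lambda$. So $g'^{-1}g$ is an isometry preserving the chain, and it suffices to lift $g'$. With $\tilde g_U$ given by 4.2, the map
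$$\tilde g_U\oplus(E\tilde g_U^{-1})^\dagger\oplus\tilde g_0$$
is the required lift. ∎

**4.4. Proof of Theorem 2 a).** Put $V=\mathfrak S/(E)=W[\varpi]$. Write $\gamma=\tau\delta$ as a product of powers of $\gamma$, with $\tau^p=1$ and with $\delta$ of order $m$ prime to $p$. Let $Z=A[p^\infty]$. Its Dieudonné module $(D,F)$ carries a perfect alternating form $\psi$ with $\psi(Fx,Fy)=p\,\sigma\psi(x,y)$.

**Step 1. The cyclotomic part.** Put
$$\mathcal V=(\tau-1)D[1/p],\qquad\Lambda=D\cap\mathcal V .$$
Letting $\zeta_p$ act as $\tau$ makes $\mathcal V$ an $L$-vector space. On it, $\psi=\mathrm{Tr}_{L/K_0}(z^{1-e}h)$ for a unique hermitian form $h$. The forms $\psi$ and $h$ define the same dual lattices.

The orthogonal projection of $D$ to $\mathcal V$ has image $\Lambda^\sharp$. Therefore
$$(\tau-1)\Lambda^\sharp=(\tau-1)D\subset\Lambda,$$
so $\Lambda\subset\Lambda^\sharp$ is a chain.

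Let $i\colon Y\to Z$ be the $p$-divisible subgroup corresponding to $\Lambda$. Its dual $Y^t$ corresponds to $\Lambda^\sharp$. The inclusion $\Lambda\subset\Lambda^\sharp$ corresponds to $\alpha=i^t\lambda i\colon Y\to Y^t$. Multiplication by $\zeta_p-1$ gives $\beta\colon Y^t\to Y$, and
$$\tau=1+i\,\beta\,i^t\lambda . \tag{1}$$

**Step 2. $(Y,\delta,\alpha,\beta)$ lifts to $V$.** If $p\nmid N$, then $Y=0$. So assume that $p\equiv\pm1 \bmod m$.

Decompose $\mathcal V=\bigoplus_\chi\mathcal V_\chi$ according to the eigenvalues $\chi\in\mu_m(W)$ of $\delta$. The chain decomposes accordingly. The form $h$ pairs $\mathcal V_\chi$ with $\mathcal V_{\chi^{-1}}$, so the chains in these two spaces have the same rank and type.

These ranks and types determine $(\mathcal V,h,\delta,\Lambda)$ up to isomorphism. For $\chi\ne\pm1$ this follows from the theory of elementary divisors. For $\chi=\pm1$ it follows from the existence of a Witt basis, as in 4.3. Since $\sigma(\chi)=\chi^{\pm1}$, pull-back by $\sigma$ does not change these invariants. So there is an $L$-linear isometry
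$$\theta\colon\sigma^*\mathcal V\xrightarrow{\sim}\mathcal V$$
which commutes with $\delta$ and carries $\sigma^*\Lambda$ onto $\Lambda$. This is the only use of the hypothesis on $m$.

Write the linearization of $F$ on $\mathcal V$ as $g\theta$. Then $g=\bigoplus g_\chi$ is a permissible similitude with multiplier $p$. For $\chi=\pm1$, lift $g_\chi$ by 4.3. For every other pair $\{\chi,\chi^{-1}\}$, lift $g_\chi$ by 4.2 and put $\tilde g_{\chi^{-1}}=(E\tilde g_\chi^{-1})^\dagger$. We obtain a lift $\tilde g$ which commutes with $\delta$ and has multiplier $E$.

The map $\tilde g\theta$ makes $\Lambda\otimes_W\mathfrak S$ and $\Lambda^\sharp\otimes_W\mathfrak S$ into Breuil–Kisin modules, dual to each other under $\psi$. It is compatible with their inclusion, with $\delta$ and with $\zeta_p-1$. By 2.4 we get a lift $(\tilde Y,\tilde\delta,\tilde\alpha,\tilde\beta)$.

**Step 3. $(Z,\lambda,\delta,i)$ lifts to $V$, with $\tilde Y$ as the source of $i$.** Put $V_n=V/(\varpi^n)$, and suppose that we have a lift $(Z_n,\lambda_n,\delta_n,i_n)$ to $V_n$. Give the kernel of $V_{n+1}\to V_n$ the trivial divided powers. Let $\mathbb D_Z$ and $\mathbb D_Y$ be the values on $V_{n+1}$ of the crystals of $Z_n$ and $\tilde Y_{V_n}$.

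The module $\mathbb D_Z$ has a perfect alternating form preserved by $\delta_n$. The map $\mathbb D_Y\to\mathbb D_Z$ is a split injection, because modulo $\varpi$ it is the injection $\Lambda/p\Lambda\to D/pD$. Let $\mathrm{Fil}_Y\subset\mathbb D_Y$ be the Hodge filtration of $\tilde Y_{V_{n+1}}$. It is stable under $\delta_n$. By rigidity $i_n^t\lambda_ni_n$ is the reduction of $\tilde\alpha$, so $\mathrm{Fil}_Y$ is isotropic in $\mathbb D_Z$.

The Lagrangians of $\mathbb D_Z$ containing $\mathrm{Fil}_Y$ form a smooth $V_{n+1}$-scheme, namely the Lagrangian Grassmannian of $\mathrm{Fil}_Y^\perp/\mathrm{Fil}_Y$. The fixed subscheme of $\delta_n$ is also smooth, since $p\nmid m$. The Hodge filtration of $Z_n$ is a $V_n$-point of this subscheme, so it lifts to $V_{n+1}$. By Grothendieck–Messing theory [Me], this gives $(Z_{n+1},\lambda_{n+1},\delta_{n+1},i_{n+1})$.

**Step 4. End of proof.** Passing to the limit, we have lifted $\delta$ and every term on the right side of (1). So $\gamma$ lifts. By rigidity its lift has order $N$ and preserves the polarization. The Serre–Tate theorem and Grothendieck's existence theorem now give a lift of $(A,\lambda,\gamma)$ to $V$. ∎

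## §5. Automorphisms which do not lift

We prove Theorem 2 b). The plan is to find infinitely many triples over $\mathbb F$ of a kind which is rigid in characteristic zero.

**5.1. Lemma.** *Fix an integer $d$ prime to $p$ and a polynomial $f\in\mathbb Z[T]$ without multiple roots. Up to isomorphism, only finitely many triples over $\mathbb F$ with $\deg\lambda=d$ and with characteristic polynomial $f$ lift to characteristic zero.*

*Proof.* Such triples form a Deligne–Mumford stack of finite type over $\mathbb Z_{(p)}$. At a point of characteristic zero its tangent space is $(\mathrm{Sym}^2\mathrm{Lie}\,A)^\gamma$. The roots of $f$ are the eigenvalues of $\gamma$ on $\mathrm{Lie}\,A$ together with their inverses. As these roots are distinct, the tangent space is zero.

So the generic fibre has dimension zero, and its closure has only finitely many $\mathbb F$-points. Every liftable triple lies in this closure. ∎

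**5.2. Two CM abelian varieties.** Write $N=p^rm$, with $r\ge1$ and $p\nmid m$. Put $r_1=r-1$ and $r_2=r$. For $j=1,2$ put
$$\gamma_j=\zeta_m\zeta_{p^{r_j}},\qquad K_j=\mathbb Q(\gamma_j),\qquad e_j=[\mathbb Q(\zeta_{p^{r_j}}):\mathbb Q].$$
Under the hypothesis of b), one of the following holds:

(I) $p\not\equiv\pm1 \bmod m$;

(II) $m\ge3$ and $e_1\ge2$;

(III) $m\le2$ and $e_1\ge4$.

In each case $K_1$ and $K_2$ are CM fields.

Let $\Sigma$ be the set of primitive $m$-th roots of unity in $W$. Fix $\chi\in\Sigma$, and let $\epsilon\colon\Sigma\to\{0,1\}$ be the characteristic function of $\{\chi\}$. For $\rho\in\Sigma$ put
$$n(\rho)=\epsilon(\rho)+\epsilon(\rho^{-p}).$$
The sum $n(\rho)+n(\rho^{-1})$ counts the occurrences of $\chi$ in the list $\rho,\rho^{-1},\rho^p,\rho^{-p}$. It is at most $1$, $2$ and $4$ in cases (I), (II) and (III) respectively. So it is always at most $e_j$. Moreover, $e_j$ is even in case (III). Hence there are functions $d_j\colon\Sigma\to\mathbb Z$ with
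$$d_j(\rho)+d_j(\rho^{-1})=e_j,\qquad d_j(\rho)\ge n(\rho). \tag{2}$$

Embed $\overline{\mathbb Q}$ in $\overline K_0$. Choose a CM type of $K_j$ having exactly $d_j(\rho)$ members which send $\zeta_m$ to $\rho$. Take an abelian variety of this type whose homology lattice is $\mathbb Z[\gamma_j]$.

The inverse different of $K_j$ has a totally imaginary generator. By weak approximation, we can give it any prescribed signs by multiplying it by a totally real integer prime to $p$. So the abelian variety has a polarization of degree prime to $p$ which is preserved by $\gamma_j$. Let $(B_j,\lambda_j)$ be its reduction over $\mathbb F$. Then $B=B_1\times B_2$, with the product polarization $\lambda$ and with $\gamma=(\gamma_1,\gamma_2)$, is a triple of order $N$. Its characteristic polynomial $\Phi_{N/p}\Phi_N$ has no multiple roots.

**5.3. An infinite family of lattices.** Let $D_j=\bigoplus_{\rho\in\Sigma}D_{j,\rho}$ be the Dieudonné module of $B_j$, decomposed under $\zeta_m$. Each summand is free of rank one over $W[\zeta_{p^{r_j}}]$. Let $z_j$ be a uniformizer of $\mathbb Z_p[\zeta_{p^{r_j}}]$. In this subsection $F$ and $V$ denote Frobenius and Verschiebung. Since $D_j/VD_j=\mathrm{Lie}\,B_j$, we have
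$$VD_{j,\rho^p}=z_j^{d_j(\rho)}D_{j,\rho},\qquad FD_{j,\rho}=z_j^{d_j(\rho^{-1})}D_{j,\rho^p}.$$
Consider the lattice $\Lambda_j$ and its dual:
$$\Lambda_j=\bigoplus_\rho z_j^{\epsilon(\rho)}D_{j,\rho},\qquad\Lambda_j^\sharp=\bigoplus_\rho z_j^{-\epsilon(\rho^{-1})}D_{j,\rho}.$$
The inequalities in (2) say exactly that
$$F\Lambda_j^\sharp+V\Lambda_j^\sharp\subset\Lambda_j . \tag{3}$$

The quotient $Q_j=\Lambda_j^\sharp/\Lambda_j$ is a symplectic plane over $\mathbb F$. The automorphism $\gamma_j$ acts on it with eigenvalues $\chi^{\pm1}$, and it does not act as a scalar. For $m\ge3$ this is because $\chi\ne\chi^{-1}$. For $m\le2$ it is because $Q_j=z_j^{-1}D_j/z_jD_j$ and $\zeta_{p^{r_j}}-1$ is a uniformizer.

Hence there is an equivariant isomorphism $Q_1\to Q_2$, which we can scale to reverse the sign of the form. The centralizer of $\gamma_1$ in $SL(Q_1)$ has dimension one. So there are infinitely many equivariant anti-isometries $\phi\colon Q_1\to Q_2$.

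Let $D_\phi\subset\Lambda_1^\sharp\oplus\Lambda_2^\sharp$ be the inverse image of the graph of $\phi$. It is self-dual and stable under $\gamma$. By (3) it is stable under $F$ and $V$. It therefore defines a triple $(A_\phi,\lambda_\phi,\gamma_\phi)$ of order $N$, with a $p$-power quasi-isogeny to $(B,\lambda,\gamma)$. The degree of $\lambda_\phi$ and the characteristic polynomial of $\gamma_\phi$ do not depend on $\phi$.

**5.4. End of proof.** An isomorphism $(A_\phi,\lambda_\phi)\cong(A_{\phi'},\lambda_{\phi'})$ gives an element of $p^{-2}\mathrm{End}(B)$ which preserves $\lambda$ and carries $D_\phi$ to $D_{\phi'}$. By positivity of the Rosati involution, only finitely many elements of $p^{-2}\mathrm{End}(B)$ preserve $\lambda$. So our triples fall into infinitely many isomorphism classes. By 5.1, all but finitely many of these classes do not lift. ∎

**5.5. Remark.** Take $N=pm$ in case (I), and a triple which does not lift. Write $\gamma=\tau\delta$ as in 4.4. Then $(A,\lambda,\delta)$ is a point of a smooth PEL moduli problem of unitary type. The automorphism $\tau$ acts on its formal deformation space and has no fixed point in characteristic zero. So the behaviour of the polydisc in 1.0 does occur on integral canonical models. In particular, Theorem 0 cannot be proved inside a single completed local ring.
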